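\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\card}[1]{\lvert #1\rvert}
\newcommand{\nest}[1]{\langle #1\rangle}
\DeclareMathOperator{\wid}{wd}
\setlist[enumerate]{label={\upshape(\roman*)}}

\begin{document}

\title{Associative spectra of finite groupoids are context-free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The associative spectrum of every finite groupoid is proved to be the counting function of a context-free language, and every such counting function is recovered from a spectrum, up to a dilation and an algebraic summand. The fine spectra of finite groupoids are characterized by finite-state labellings of the leaves of binary trees. A conjecture of Liebscher and Waldhauser is disproved, and a finite groupoid is constructed whose spectrum has a transcendental growth rate.
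\end{abstract}

\maketitle

\section{Introduction}

The associative spectrum of a groupoid $\A$, defined by Cs\'ak\'any and Waldhauser \cite{CW}, is the sequence whose $n$-th member $s_n(\A)$ counts the different operations obtained by bracketing $x_1x_2\cdots x_n$. The fine spectrum records which bracketings give the same operation. Liebscher and Waldhauser \cite{LiW} described the fine spectra of arbitrary groupoids and found continuum many spectra. Only countably many of them can belong to finite groupoids, and they asked which spectra and fine spectra do \cite[Section~7]{LiW}. They conjectured that every fine spectrum generated by finitely many identities is among them.

Spectra have mostly been studied one family at a time. Examples are the two-element groupoids \cite{CW}, the operations behind the modular Catalan numbers of Hein and Huang \cite{HH}, and the graph algebras \cite{PartI,PartII} and linear quasigroups \cite{LWq} treated by Lehtonen and Waldhauser. Often the answer has the following form: each leaf of a bracketing receives a label from a finite set, such as its depth modulo $k$, and two bracketings induce the same operation exactly when their labels agree. For a linear operation this is to be expected, because a linear function is determined by its coefficients. The term operations of a general groupoid have no coefficients.

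In this paper, we show that the answer nevertheless has this form for every finite groupoid. In Section~\ref{sec:sat}, we prove that a fine spectrum belongs to a finite groupoid if and only if it is given by a finite-state labelling of the leaves (Theorem~\ref{thm:main}). In particular, every finite groupoid has the same bracketing identities as a finite groupoid in which an identity in $n$ variables need only be tested at the $n$ tuples $(e,\dots,e,m,e,\dots,e)$, for two fixed elements $e$ and $m$.

In Section~\ref{sec:special}, we apply this criterion in both directions. The fine spectrum generated by the single identity
\[
x_1((x_2x_3)x_4)\approx(x_1x_2)(x_3x_4)
\]
belongs to no finite groupoid, so the conjecture of Liebscher and Waldhauser is false. On the other hand, there is a finite groupoid for which $\lim s_n^{1/n}$ is transcendental.

Section~\ref{sec:cf} deals with the sequences themselves. For every finite groupoid $\A$ there is a context-free language with exactly $s_n(\A)$ words of length $n$, for all $n\geq1$. Conversely, the counting function of any context-free language becomes the spectrum of a finite groupoid after a dilation and the addition of a sequence with algebraic generating function (Theorem~\ref{thm:cf}).

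The main step is to attach to a term operation a canonical bracketing that depends on the operation alone, has bounded width, and is definable in monadic second-order logic. The general strategy of defining a decomposition in this logic comes from graph theory; see Courcelle \cite{Cou} and Boja\'nczyk and Pilipczuk \cite{BP}. The construction needed here is given in full.

\section{Preliminaries}

We write $[n]:=\{1,\dots,n\}$ and $(a,b]:=\{a+1,\dots,b\}$. Let $B_n$ be the set of bracketings of $x_1\cdots x_n$, identified with the binary trees with leaves $1,\dots,n$; these have \emph{size} $n$. When bracketings are combined, their variables are renumbered from left to right, and we often write $x$ for every variable. The leaves below a vertex of $t$ form an interval, called a \emph{node} of $t$. The \emph{address} of a vertex is the word over $\{0,1\}$ describing the path to it from the root, with $0$ for left and $1$ for right.

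The \emph{fine spectrum} of a groupoid $\A$ is the equivalence relation that relates bracketings $t$ and $t'$ of the same size if $t^{\A}=t'^{\A}$. Its number of classes in $B_n$ is $s_n(\A)$. By an \emph{extension} we mean one of the operations $t\mapsto xt$, $t\mapsto tx$, or the replacement of the $i$-th variable by $xx$. An equivalence relation that relates only bracketings of equal size is \emph{closed} if it is preserved by all extensions. It is then also preserved by substituting arbitrary bracketings for the variables and by multiplying with arbitrary bracketings. The closed relations are exactly the fine spectra of arbitrary groupoids \cite[Section~3]{LiW}.

\begin{definition}\label{def:regular}
Let $\Gamma$ and $\Sigma$ be finite nonempty sets. A map $\Phi$ that assigns to each $t\in B_n$, for every $n$, a function $\Phi_t\colon\Gamma^n\to\Sigma$ is \emph{regular} if there are a finite groupoid $\Q$ and maps $\iota\colon\Gamma\to Q$, $\pi\colon Q\to\Sigma$ such that
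\[
\Phi_t(y_1,\dots,y_n)=\pi\bigl(t^{\Q}(\iota y_1,\dots,\iota y_n)\bigr).
\]
We then say that $\Q$ \emph{computes} $\Phi$.

A \emph{labelling} $\lambda$ assigns to each $t\in B_n$ a word $\lambda(t)$ of length $n$ over a fixed finite alphabet. Its \emph{associated map} has $\Gamma=\{0,1\}$; it takes the value $\lambda(t)_i$ at the $i$-th unit vector and a new value $\bot$ elsewhere. The labelling is \emph{regular} if its associated map is regular.

The \emph{kernel} of $\Phi$, or of $\lambda$, relates $t$ and $t'$ if $\Phi_t=\Phi_{t'}$, or $\lambda(t)=\lambda(t')$, respectively.
\end{definition}

We check regularity by means of monadic second-order (MSO) logic, in which one may quantify over vertices and sets of vertices of a tree and use the left-child and right-child relations. A statement is \emph{definable} if a single MSO formula expresses it in all binary trees. For instance, the left-to-right order of the leaves is definable. A tuple in $\Gamma^I$, with $I\subseteq[n]$, is represented by $\card\Gamma$ sets of leaves, so we may quantify over such tuples.

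Doner \cite{Don} and Thatcher and Wright \cite{TW} proved that the definable sets of finite labelled trees are exactly those accepted by deterministic bottom-up tree automata. In our setting such an automaton is a finite groupoid. Taking a direct product of automata, one for each value $s$, we obtain the following form of their theorem.

\begin{theorem}[Doner; Thatcher, Wright]\label{thm:DTW}
A map $\Phi$ is regular if and only if each statement ``$\Phi_t(y)=s$'' is definable. Hence a labelling $\lambda$ is regular if and only if each statement ``$\lambda(t)_i=s$'' is definable. The translations between formulas and groupoids are effective.
\end{theorem}

The next lemma is the usual minimization of automata. The \emph{translations} of a groupoid are the maps $L_p\colon z\mapsto pz$ and $R_p\colon z\mapsto zp$.

\begin{lemma}\label{lem:realize}
If the kernel of a regular map $\Phi$ is closed, then it is the fine spectrum of a finite groupoid that computes $\Phi$.
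\end{lemma}

\begin{proof}
Choose $\Q$, $\iota$, $\pi$ as in Definition~\ref{def:regular} with $\card Q$ minimal. Then $\iota(\Gamma)$ generates $\Q$. Let $p\mathrel\theta p'$ mean that $\pi(f(p))=\pi(f(p'))$ for every composition $f$ of zero or more translations. This is a congruence on whose classes $\pi$ is constant, so by minimality it is the equality relation.

Clearly $t^{\Q}=t'^{\Q}$ implies $\Phi_t=\Phi_{t'}$. Conversely, assume that $\Phi_t=\Phi_{t'}$, let $\mathbf p\in Q^n$, and let $f$ be a composition of translations. Write the entries of $\mathbf p$ and the constants of $f$ as products of elements of $\iota(\Gamma)$. We get $f(t^{\Q}(\mathbf p))=u^{\Q}(\iota y)$ and $f(t'^{\Q}(\mathbf p))=u'^{\Q}(\iota y)$ with the same tuple $y$, where $u$ and $u'$ arise from $t$ and $t'$ by the same substitutions and multiplications. As the kernel is closed, $\Phi_u=\Phi_{u'}$. Therefore $t^{\Q}(\mathbf p)\mathrel\theta t'^{\Q}(\mathbf p)$, and so $t^{\Q}=t'^{\Q}$.
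\end{proof}

Our context-free grammars have productions of the forms $X\to YZ$ and $X\to a$, and they may have several start symbols. They generate exactly the context-free languages that omit the empty word. A \emph{parse tree} is a derivation tree whose root is a start symbol. The \emph{shape} of a derivation tree is the binary tree formed by its nonterminal vertices, and its \emph{yield} is the derived word.

\section{Satisfaction of bracketing identities by finite groupoids}\label{sec:sat}

Our aim is to encode a term operation by a word. We first attach to the operation a graph, and then to the graph a bracketing along which the operation can be evaluated with boundedly many intermediate values. The resulting criterion is Theorem~\ref{thm:main}.

\begin{definition}
Let $F\colon\Gamma^n\to\Sigma$ and $I\subseteq[n]$. For $y,y'\in\Gamma^I$, write $y\equiv_Iy'$ if $F(y,z)=F(y',z)$ for all $z\in\Gamma^{[n]\setminus I}$. The number of classes of this Myhill--Nerode relation is the \emph{width} $\wid(I)$ of $I$.
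\end{definition}

\begin{example}\label{ex:width}
If $\Q$ computes $\Phi$ and $F=\Phi_t$, then every node $I$ of $t$ has width at most $\card Q$, because the class of $y\in\Gamma^I$ is determined by the value of the corresponding subterm. Many other sets may have small width as well. For the sum modulo $2$, every nonempty set has width $2$.
\end{example}

\begin{lemma}\label{lem:width}
For every $q$ there is a number $K$, depending only on $q$ and $\card\Sigma$, such that every Boolean combination of at most five sets of width at most $q$ has width at most $K$.
\end{lemma}

\begin{proof}
There are finitely many Boolean functions of five variables, so it suffices to prove
\[
\wid([n]\setminus I)\leq\card\Sigma^{\wid(I)}\qquad\text{and}\qquad\wid(I\cap J)\leq\wid(J)^{\wid(I)^2}.
\]
The class of $z\in\Gamma^{[n]\setminus I}$ is determined by the map $y\mapsto F(y,z)$, which is constant on the classes of $\equiv_I$. This gives the first inequality.

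For the second, write the arguments of $F$ as $(p,y,r,z)$, the four parts being indexed by $I\setminus J$, $I\cap J$, $J\setminus I$ and $[n]\setminus(I\cup J)$. Choose pairs $(r_1,z_1),\dots,(r_k,z_k)$, with $k\leq\wid(I)^2$, such that any two distinct classes of $\equiv_I$ are distinguished by one of them. Assume that $(y,r_j)\equiv_J(y',r_j)$ for all $j$. Then, for every $p$, we have $F(p,y,r_j,z_j)=F(p,y',r_j,z_j)$ for all $j$, whence $(p,y)\equiv_I(p,y')$. Since $p$ is arbitrary, $y\equiv_{I\cap J}y'$. Thus $\wid(I\cap J)\leq\wid(J)^k$.
\end{proof}

\begin{definition}
Let $G$ be an undirected graph on $\{0,\dots,n\}$, where $n\geq2$. We identify an edge $\{a,b\}$, $a<b$, with the interval $(a,b]$. The graph is \emph{admissible} if all nodes of some $t\in B_n$ are edges of $G$. In particular, consecutive vertices of an admissible graph are adjacent.

Let $G$ be admissible. Write $u\to v$ if $u$ lies between $v$ and some neighbour of $v$, endpoints included. Write $u\leftrightarrow v$ if both $u\to v$ and $v\to u$. Two vertices are \emph{near} if they are joined by a $\leftrightarrow$-walk of length at most $4$. The \emph{height} $h(v)$ is the least length of a $\to$-walk from $0$ or $n$ to $v$. An \emph{arch of height $k$} is an interval $(a,b]$ with $b\geq a+2$ such that
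\[
h(a)=h(b)=k<h(v)\quad\text{whenever }a<v<b.
\]

The \emph{cut points} of an arbitrary interval $(a,b]$ with $b\geq a+2$ are the vertices $v$ with $a\leq v\leq b$ such that $a\to v$ or $b\to v$. Its \emph{children} are the intervals $(c,d]$ such that $c$ and $d$ are consecutive cut points and $d\geq c+2$.
\end{definition}

Only $0$ and $n$ have height $0$, and $u\to v$ implies $h(v)\leq h(u)+1$. Adjacent vertices are related by $\leftrightarrow$, so $\card{h(i)-h(i-1)}\leq1$ for all $i\in[n]$. The vertices $a$, $a+1$ and $b$ are cut points of $(a,b]$, so children are shorter than their parent.

\begin{lemma}\label{lem:arches}
Let $G$ be admissible.
\begin{enumerate}
\item The cut points of an arch $(a,b]$ of height $k$ are the vertices $v$ with $a\leq v\leq b$ and $h(v)\leq k+1$.
\item A set $\mathcal X$ of intervals, each with at least two elements, is the set of all arches if and only if
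\begin{equation}\label{eq:rec}
\mathcal X=\{[n]\}\cup\{I\mid I\text{ is a child of a member of }\mathcal X\}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every cut point has height at most $k+1$. Conversely, let $a<v<b$ and $h(v)\leq k+1$. Then $h(v)=k+1$, so $u\to v$ for some $u$ of height $k$. We have $u\leq a$ or $u\geq b$, and accordingly $a\to v$ or $b\to v$.

(ii) The heights of consecutive vertices differ by at most one. Hence, by (i), the children of an arch of height $k$ are exactly the arches of height $k+1$ contained in it. Every arch of height $k+1$ is contained in an arch of height $k$, bounded by the closest vertices of height $k$ on either side. The only arch of height $0$ is $[n]$. Therefore the set of arches satisfies \eqref{eq:rec}. By downward induction on the length of intervals, \eqref{eq:rec} has only one solution.
\end{proof}

\begin{definition}
The cut points of an arch divide it into singletons and shorter arches. Bracket each arch, recursively, as the left-associated product of these parts. The resulting bracketing of $[n]$ is the \emph{canonical bracketing} $t_G$. Its nodes are the singletons and the intervals $(a,v]$ such that $v>a$ is a cut point of an arch $(a,b]$. By Lemma~\ref{lem:arches}(i), $t_G$ is determined by the function $h$.
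\end{definition}

\begin{example}
If $G$ is complete, then $h=(0,1,\dots,1,0)$ and $t_G$ is the left-associated product. If the edges of $G$ are just the nodes of $(x_1x_2)((x_3x_4)x_5)$, then $h=(0,1,1,2,1,0)$, the arches are $(0,5]$ and $(2,4]$, and $t_G=((x_1x_2)(x_3x_4))x_5$. The node $(0,4]$ of $t_G$ is not an edge of $G$.
\end{example}

Although the nodes of $t_G$ need not be edges, their complexity does not accumulate in the recursion. This is the key point.

\begin{lemma}\label{lem:key}
Let $G$ be admissible. If $(a,b]$ is an arch, then $a$ and $b$ are near. Every node of $t_G$ is a Boolean combination of at most five edges of $G$.
\end{lemma}

\begin{proof}
Let $t$ be a bracketing whose nodes are edges of $G$, and let $(a,b]$ be an arch of height $k$. Let $(p,r]$ be the smallest node of $t$ containing $(a,b]$, and let $(p,c]$ and $(c,r]$ be its two factors. Then $p\leq a<c<b\leq r$, and so $h(c)\geq k+1$.

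We claim that $(a,c]$ is a Boolean combination of at most two edges, and that $a$ and $c$ are joined by a $\leftrightarrow$-walk of length at most $2$. This is clear if $p=a$. Assume that $p<a$. Then $k\geq1$, so a vertex $u$ of height $k-1$ lies between $a$ and some neighbour $a'$ of $a$. Since $h(c)\geq k+1$, we do not have $u\to c$. As $\{p,c\}$ is an edge, it follows that $u>c$ or $u<p$. The same edge gives $a\to c$, $a\to p$ and $p\leftrightarrow c$.

Case 1: $u>c$. Then $a'>c$. Hence $(a,c]=(p,c]\cap(a,a']$, and $c\to a$, so $a\leftrightarrow c$.

Case 2: $u<p$. Then $a'<p$. Hence $(a,c]=(p,c]\setminus(a',a]$, and $p\to a$, so $a\leftrightarrow p\leftrightarrow c$.

This proves the claim, and by symmetry the same holds for $(c,b]$. Consequently, $a$ and $b$ are near, and $(a,b]$ is a Boolean combination of at most four edges.

If $v$ is a cut point with $a<v<b$, then $v$ has a neighbour $v'$ with $v'\leq a$ or $v'\geq b$. Accordingly, $(a,v]$ equals $(a,b]\cap(v',v]$ or $(a,b]\setminus(v,v']$. The remaining nodes of $t_G$ are arches or singletons, and singletons are edges.
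\end{proof}

A set of intervals cannot in general be quantified in MSO logic. The first assertion of Lemma~\ref{lem:key} lets us code the set of arches by a colouring.

\begin{lemma}\label{lem:definable}
There are MSO formulas, using only the order of $\{0,\dots,n\}$ and the edge relation, that express ``$(a,b]$ is an arch'' and ``$(a,b]$ is a node of $t_G$'' in every admissible graph $G$.
\end{lemma}

\begin{proof}
The relation $\to$, nearness, cut points and children are all given by first-order formulas. For a colouring $\chi\colon\{0,\dots,n\}\to\mathbb Z_5$, let $\mathcal X_\chi$ consist of the intervals $(a,b]$ such that $\chi(a+1)=\chi(a)+1$ and $b$ is the least vertex greater than $a$ that is near $a$ and has the colour of $a$. Necessarily $b\geq a+2$. Membership in $\mathcal X_\chi$ is first-order in the five colour classes, and hence so is the statement that $\mathcal X_\chi$ satisfies \eqref{eq:rec}.

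Consider $\chi:=h\bmod5$. The heights of near vertices differ by at most $4$, so near vertices have equal colours only if they have equal heights. The condition $\chi(a+1)=\chi(a)+1$ means that $h(a+1)=h(a)+1$, that is, that there is an arch $(a,b]$. Here $b$ is the least vertex greater than $a$ with the height of $a$, and it is near $a$ by Lemma~\ref{lem:key}. Thus, for this colouring, $\mathcal X_\chi$ is the set of arches.

By Lemma~\ref{lem:arches}(ii), an interval is therefore an arch if and only if it belongs to $\mathcal X_\chi$ for some $\chi$ such that $\mathcal X_\chi$ satisfies \eqref{eq:rec}. This is an MSO statement. The nodes of $t_G$ are first-order in the arches and their cut points.
\end{proof}

\begin{proposition}\label{prop:label}
The kernel of every regular map is the kernel of a regular labelling.
\end{proposition}

\begin{proof}
Let $\Q$ compute $\Phi$, denote $q:=\card Q$, and let $K$ be given by Lemma~\ref{lem:width}. Fix a linear order on $\Gamma$. The only bracketing of size $1$ is labelled arbitrarily.

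Let $t\in B_n$, $n\geq2$, and denote $F:=\Phi_t$. Let $G$ be the graph whose edges are the nonempty intervals of width at most $q$ with respect to $F$. It is admissible by Example~\ref{ex:width}. By Lemmas~\ref{lem:width} and~\ref{lem:key}, every node $I$ of $t_G$ has width at most $K$. Number the classes of $\equiv_I$ in the lexicographic order of their least elements, and let $\nu_I\colon\Gamma^I\to[K]$ send a tuple to the number of its class.

Let $I$ have factors $I_1$ and $I_2$ in $t_G$. If $y_1\equiv_{I_1}y_1'$ and $y_2\equiv_{I_2}y_2'$, then $(y_1,y_2)\equiv_I(y_1',y_2')$. Hence there are partial maps $\mu_I\colon[K]^2\to[K]$ and $\omega\colon[K]\to\Sigma$, defined just on the arguments that occur below, such that
\begin{equation}\label{eq:eval}
\nu_I(y_1,y_2)=\mu_I\bigl(\nu_{I_1}(y_1),\nu_{I_2}(y_2)\bigr),\qquad F(y)=\omega\bigl(\nu_{[n]}(y)\bigr).
\end{equation}
For $i<n$, let $I(i)$ be the smallest node of $t_G$ containing $i$ and $i+1$. Every node that is not a singleton is of this form. Put
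\[
\lambda(t)_i:=\begin{cases}
\bigl(h(i)-h(i-1),\ \nu_{\{i\}},\ \mu_{I(i)}\bigr),&\text{if $i<n$,}\\
\bigl(h(n)-h(n-1),\ \nu_{\{n\}},\ \omega\bigr),&\text{if $i=n$,}
\end{cases}
\]
where $\nu_{\{i\}}$ is regarded as a map $\Gamma\to[K]$. These triples lie in a finite alphabet independent of $n$.

The word $\lambda(t)$ was constructed from $F$ alone. Conversely, its first components determine $h$ and hence $t_G$, and its other components then determine $F$ by \eqref{eq:eval}. Thus $\lambda$ and $\Phi$ have the same kernel.

It remains to check that $\lambda$ is regular. By Theorem~\ref{thm:DTW}, the statements ``$F(y)=s$'' are definable in the tree $t$. Hence so is ``$y\equiv_Iy'$'', with $I$, $y$, $y'$ as free variables. The lexicographic order is definable, and $q$ and $K$ are constants, so ``$\wid(I)\leq q$'' and ``$\nu_I(y)=j$'' are definable for each $j\in[K]$.

Represent the vertex $0$ of $G$ by the root of $t$, and the vertex $i\geq1$ by the leaf $i$. The order and the edges of $G$ are then definable in $t$. By Lemma~\ref{lem:definable}, so are the arches, the nodes of $t_G$, and the node $I(i)$ with its two factors. Finally, $h(i)-h(i-1)$ equals $1$ if there is an arch $(i-1,b]$, equals $-1$ if there is an arch $(a,i]$, and equals $0$ otherwise. Therefore each statement ``$\lambda(t)_i=s$'' is definable, and Theorem~\ref{thm:DTW} applies.
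\end{proof}

We can now characterize the fine spectra of finite groupoids.

\begin{theorem}\label{thm:main}
For a closed relation $\sigma$, the following conditions are equivalent.
\begin{enumerate}
\item $\sigma$ is the fine spectrum of a finite groupoid.
\item $\sigma$ is the kernel of a regular labelling.
\item $\sigma$ is the fine spectrum of a finite groupoid $\Q$ having elements $e$ and $m$ with the following property: for all $n$ and $t,t'\in B_n$, if $t^{\Q}$ and $t'^{\Q}$ agree at the $n$ tuples $(e,\dots,e,m,e,\dots,e)$, then $t^{\Q}=t'^{\Q}$.
\item There is a context-free grammar in which every bracketing is the shape of exactly one parse tree, and two bracketings are related by $\sigma$ if and only if their parse trees have the same yield.
\end{enumerate}
The objects in \textup{(ii)--(iv)} can be computed from the multiplication table of a groupoid as in \textup{(i)}.
\end{theorem}

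\begin{proof}
(i)$\Rightarrow$(ii). If $\sigma$ is the fine spectrum of the finite groupoid $\A$, apply Proposition~\ref{prop:label} to $\Phi_t:=t^{\A}$.

(ii)$\Rightarrow$(iii). Apply Lemma~\ref{lem:realize} to the map associated with the labelling $\lambda$, and put $e:=\iota(0)$, $m:=\iota(1)$. The values of $t^{\Q}$ at the $n$ tuples determine $\lambda(t)$, and hence the $\sigma$-class of $t$.

(iii)$\Rightarrow$(i). This is trivial.

(iii)$\Rightarrow$(iv). We use the standard passage from tree automata to grammars (cf.\ \cite{MW}). The terminals are the elements of $Q$. The nonterminals are the pairs $[p,f]$ with $p\in Q$ and $f\colon Q\to Q$, and the start symbols are the pairs $[p,\mathrm{id}]$. The productions are
\[
[e,f]\to f(m),\qquad[pp',f]\to[p,f\circ R_{p'}]\,[p',f\circ L_p],
\]
for all $p$, $p'$ and $f$. By induction on $t$, a derivation tree of shape $t$ with root $[p,f]$ exists if and only if $p=t^{\Q}(e,\dots,e)$; it is then unique, and the $i$-th letter of its yield is $f(t^{\Q}(e,\dots,m,\dots,e))$, with $m$ in position $i$. Taking $f=\mathrm{id}$ gives (iv).

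(iv)$\Rightarrow$(ii). Let $\lambda(t)$ be the yield of the parse tree of shape $t$. This parse tree is the unique assignment of productions to the vertices of $t$ that satisfies the local rules of the grammar. It can be guessed with set quantifiers, so $\lambda$ is regular by Theorem~\ref{thm:DTW}.

All of these constructions are effective.
\end{proof}

\section{Special cases}\label{sec:special}

Several earlier descriptions of fine spectra are instances of Theorem~\ref{thm:main}(ii). After recalling them, we use the theorem to show that one closed relation has no finite realization and that another has one.

\begin{example}
For the graph algebra of a directed $k$-cycle, the label of a leaf is the number of $1$'s in its address modulo $k$ \cite{PartI}. For the three-vertex digraph with the slowest exponential spectrum in \cite{PartII}, the label tells whether the address has the form $0^j1$. For a linear quasigroup that satisfies a nontrivial bracketing identity, the label is the pair formed by the numbers of $0$'s and $1$'s in the address, modulo a subgroup of finite index in $\mathbb Z^2$ \cite{LWq}.
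\end{example}

\begin{theorem}\label{thm:LW}
The least closed relation $\sigma$ that relates $x_1((x_2x_3)x_4)$ and $(x_1x_2)(x_3x_4)$ is not the fine spectrum of a finite groupoid.
\end{theorem}

\begin{proof}
The relation ``same size and same depth of the last leaf'' is closed and contains the generating pair. Hence it contains $\sigma$.

Define operators on bracketings by $\alpha t:=xt$ and $\beta t:=(xx)t$. The generating pair is $(\alpha\beta x,\beta\alpha x)$. Therefore $wx\mathrel\sigma w'x$ whenever the word $w'$ over $\{\alpha,\beta\}$ is a rearrangement of $w$. The last leaf of $wx$ has depth $\card w$.

Suppose that $\sigma$ is the fine spectrum of a finite groupoid, and take $\Q$, $e$, $m$ as in Theorem~\ref{thm:main}(iii). Choose $k\geq1$ such that the maps $L_e^k$ and $L_{ee}^k$ are idempotent. Denote $a:=\alpha^{2k}$ and $b:=\beta^k$; each of these operators adds $2k$ variables. If all the added variables are set to $e$, then $aab$ and $abb$ induce the same map on $Q$.

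Consider the bracketings $t:=a^5bx$ and $t':=a^4b^2x$ of size $12k+1$, and a tuple with $m$ in position $i$ and $e$ elsewhere. If $i\leq6k$, then
\[
t=(aaa)(aab)x\qquad\text{and}\qquad t'=(aaa)(abb)x
\]
take the same value at this tuple. If $i>6k$, then $(aab)(aaa)x$ and $(abb)(aaa)x$ take the same value, and they induce the same operations as $t$ and $t'$, respectively. Thus $t^{\Q}$ and $t'^{\Q}$ agree at all the test tuples, whence $t\mathrel\sigma t'$. But their last leaves have depths $11k$ and $10k$, a contradiction.
\end{proof}

The next construction uses two simple families of words that overlap in a very sparse set, a device familiar from Flajolet's work on ambiguous languages \cite{Fla}. We also need Mahler's theorem \cite{Mah} that $\sum_{j\geq0}z^{2^j}$ is transcendental for every algebraic $z$ with $0<\card z<1$.

For $w\in\{0,1\}^*$, the \emph{nest} $\nest w$ is the bracketing of size $\card w+2$ whose internal vertices have the prefixes of $w$ as addresses. From left to right, it has one leaf for each $1$ of $w$, in order, then the two deepest leaves, and then one leaf for each $0$ of $w$, in reverse order.

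\begin{theorem}\label{thm:trans}
There is a finite groupoid $\A$ such that, for all $n\geq4$, the number $s_n(\A)-1$ is the coefficient of $z^{n-2}$ in
\[
W(z)=\frac1{1-2z+z^{17}\sum_{j\geq2}z^{2^j}}.
\]
The limit $\lim_{n\to\infty}s_n(\A)^{1/n}$ exists and is transcendental.
\end{theorem}

\begin{proof}
Define homomorphisms $\varphi$, $\psi$, $\delta$ on $\{a,b\}^*$ by
\[
\varphi(a)=10,\quad\varphi(b)=01,\quad\psi(a)=100,\quad\psi(b)=001,\quad\delta(a)=aa,\quad\delta(b)=ba.
\]
For $p\in\{a,b\}^*$ and $r\geq0$, the following words are called \emph{blocks}:
\begin{align*}
U(p)&:=0^7\,1011\cdot\varphi(p)\cdot10^61,&&\text{with \emph{content} }(p,\ p),\\
V(p,r)&:=0^7\,1101\cdot0\,\psi(p)\,1^{r+1}\cdot10^61,&&\text{with \emph{content} }(pba^r,\ b\,\delta(p)).
\end{align*}
A block determines its parameters. The part between the dots is its \emph{core}. The first component of the content has one letter for each $1$ of the core, and the second has one letter for each $0$ of the core. We regard them as written on these $1$'s and $0$'s.

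Within each of the two families, the content determines the block. The blocks $U(p')$ and $V(p,r)$ have equal contents if and only if $p'=pba^r=b\,\delta(p)$. In that case $p$ is empty or begins with $b$, so $p=E_{k_1}\cdots E_{k_j}$, where $E_k:=ba^{k-1}$. Since $\delta(E_k)=E_{2k}$, the equation $pba^r=b\,\delta(p)$ becomes
\[
(k_1,\dots,k_j,r+1)=(1,2k_1,\dots,2k_j).
\]
It has exactly one solution for each $j\geq0$, and then $\card{p'}=2^{j+1}-1$. Denote the resulting two blocks by $U_j$ and $V_j$. They have length $17+2^{j+2}$ and equally many $1$'s.

A block ends with $1$, contains $0^7$ only as a prefix, and contains $10^61$ only as a suffix. Hence distinct occurrences of blocks in a word are disjoint. Every word thus factors uniquely into \emph{items}, namely its blocks and the single letters outside them. Replacing one block by another does not affect the other items. Let $\sim$ be the congruence of the monoid $\{0,1\}^*$ generated by the pairs $(U_j,V_j)$. Then $w\sim w'$ if and only if $w$ and $w'$ agree item by item, blocks being compared by content.

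Let $\sigma$ relate $\nest w$ and $\nest{w'}$ when $w\sim w'$, and let it relate any two non-nests of the same size. An extension turns $\nest w$ into $\nest{0w}$, $\nest{1w}$, $\nest{w0}$, $\nest{w1}$ or a non-nest. Which case occurs depends only on the extension and the number of $1$'s in $w$. Extensions of non-nests of size greater than $1$ are non-nests. Therefore $\sigma$ is closed.

We describe a labelling with kernel $\sigma$. All leaves of a non-nest get one special label. The \emph{type} of an item is ``$0$'', ``$1$'' or ``block''. In $\nest w$, the two deepest leaves are labelled by the type of the first item, or ``none''. The leaf belonging to a letter of $w$ is labelled by a triple, which records
\begin{enumerate}
\item whether this letter is the first $0$ or the first $1$ of its item,
\item the type of the next item, or ``none'',
\item the symbol $a$ or $b$ written on this letter, if any.
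\end{enumerate}
Exchanging $U_j$ and $V_j$ does not change the resulting word. Conversely, given that word, the labels of the deepest leaves separate the $1$'s from the $0$'s. Then (i) divides each of these two sequences according to items, the types tell how to merge them, and (iii) gives the contents of the blocks. So the kernel is $\sigma$.

The blocks form a regular language, and the symbols written on a core are determined locally once the factors $\varphi(a)$, $\varphi(b)$, $\psi(a)$, $\psi(b)$ and $1^{r+1}$ have been guessed. The labelling is therefore definable, hence regular. By Theorem~\ref{thm:main}, $\sigma$ is the fine spectrum of a finite groupoid $\A$.

Each $\sim$-class contains exactly one word in which no $V_j$ occurs. Let $W(z)$ be the generating function of these words, and denote $S(z):=\sum_{j\geq0}z^{\card{V_j}}$. Cutting an arbitrary word at the occurrences of the $V_j$ gives $1/(1-2z)=W/(1-SW)$, so $W=1/(1-2z+S)$, as claimed. For $n\geq4$ the non-nests form one more class.

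The function $1-2z+S(z)$ is positive on $[0,1/2]$ and negative at $3/5$. Let $\rho$ be its least positive zero. By Pringsheim's theorem, $\rho$ is the radius of convergence of $W$. The words counted by $W$ form a set closed under taking factors, so its coefficients are submultiplicative, and Fekete's lemma gives $s_n(\A)^{1/n}\to1/\rho$. If $\rho$ were algebraic, then $S(\rho)=2\rho-1$ would contradict Mahler's theorem.
\end{proof}

\section{Spectra and context-free languages}\label{sec:cf}

For a language $L$, let $c_n(L)$ be the number of its words of length $n\geq1$; this sequence is the \emph{counting function} of $L$. Theorem~\ref{thm:main}(iv) turns spectra into counting functions. For the opposite direction, we encode parse trees by bracketings none of which occurs inside another.

Let $N(t)$ be the set of addresses of the internal vertices of $t$. We call $u$ a \emph{pattern} of $t$ if $vN(u)\subseteq N(t)$ for some word $v$. Equivalently, $t$ is obtained from $u$ by zero or more extensions.

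\begin{definition}\label{def:code}
Given a context-free grammar, choose $\ell\geq8$ so large that its productions can be given distinct numbers $j$ with $2\leq j\leq\ell-3$. Denote $w_j:=10^j1^{\ell-3-j}$, and let $w_0$ be the alternating word $1010\cdots$ of length $\ell-2$. For a derivation tree $D$ with production $j$ at its root, put
\[
T(D):=\begin{cases}
\nest{w_j},&\text{if the production is $X\to a$,}\\
T(D_1)\,\bigl(\nest{w_j}\,T(D_2)\bigr),&\text{if $D$ has the two subtrees $D_1$ and $D_2$.}
\end{cases}
\]
For a parse tree $D$, put $t_D:=\nest{w_0}\,T(D)$.
\end{definition}

If the yield of $D$ has length $n$, then $t_D$ is a product of $2n$ nests of size $\ell$. The nest belonging to the $i$-th letter of the yield ends at the leaf $2\ell i$.

\begin{lemma}\label{lem:antichain}
If $t_D$ is a pattern of $t_{D'}$, then $D=D'$. If $w$ is an alternating word of length at least $\ell$, then $\nest w$ is not a pattern of any $t_D$.
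\end{lemma}

\begin{proof}
An address in $N(t_D)$ that begins with $1$ is a prefix of a word $1zw_j$ or $1z10w_j$, with $z\in\{0,11\}^*$ and $j\geq2$. Such a word has at most two occurrences of $010$. Hence an address with three occurrences of $010$ is a prefix of $0w_0$, which has length $\ell-1$. This proves the second assertion.

Assume that $vN(t_D)\subseteq N(t_{D'})$. Since $0w_0$ has at least three occurrences of $010$, the word $v0w_0$ is a prefix of $0w_0$. Thus $v$ is empty, and $N(T(D))\subseteq N(T(D'))$.

We show by induction that this inclusion forces $D=D'$ for arbitrary derivation trees. The set $N(T(D))$ contains exactly one of the addresses $0$ and $100$: the former if the root production is binary, and the latter otherwise. So the root productions $j$ and $j'$ of $D$ and $D'$ are of the same kind. The inclusion then makes $w_j$ a prefix of $w_{j'}$, whence $j=j'$. If this production is binary, the inductive hypothesis applies to the two subtrees.
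\end{proof}

\begin{theorem}\label{thm:cf}
\leavevmode
\begin{enumerate}
\item For every finite groupoid $\A$ there is a context-free language $L$ such that $s_n(\A)=c_n(L)$ for all $n\geq1$. A grammar for $L$ can be computed from $\A$.
\item For every context-free language $L$ there are an integer $k\geq1$ and finite groupoids $\A$ and $\A_0$ such that $\sum_n s_n(\A_0)z^n$ is algebraic and
\[
s_n(\A)=s_n(\A_0)+\begin{cases}c_{n/k}(L),&\text{if $k$ divides $n$,}\\0,&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take the language generated by the grammar of Theorem~\ref{thm:main}(iv). Its words of length $n$ correspond bijectively to the classes of the fine spectrum in $B_n$.

(ii) Apply Definition~\ref{def:code} to a grammar for the nonempty words of $L$, and put $k:=2\ell$. Call a bracketing \emph{complete} if it equals some $t_D$, \emph{partial} if it is a proper pattern of a complete bracketing, and \emph{void} otherwise. By Lemma~\ref{lem:antichain}, no complete bracketing is partial, and there are void bracketings of every size divisible by $k$. Every extension of a bracketing that is not partial is void.

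Let $\sigma_0$ identify all non-partial bracketings of the same size. Let $\sigma$ identify all void bracketings of the same size, and identify $t_D$ and $t_{D'}$ when $D$ and $D'$ have the same yield. In both relations, each partial bracketing forms a class by itself. An extension sends two distinct related bracketings to void ones, so both relations are closed.

The set of complete bracketings is definable: guess $D$ by marking vertices with productions, and check Definition~\ref{def:code} locally. By Theorem~\ref{thm:DTW}, there are a finite groupoid $\mathbf P$ generated by an element $p$ and a subset $P_0\subseteq P$ such that $t$ is complete if and only if $t^{\mathbf P}(p,\dots,p)\in P_0$. Then $t$ is a pattern of a complete bracketing if and only if $f(t^{\mathbf P}(y))\in P_0$ for some tuple $y$ over $P$ and one of the finitely many maps $f$ composed of translations. Hence the sets of partial and of void bracketings are definable too.

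Identify the tuples in $\{0,1\}^n$ with the subsets $Y\subseteq[n]$, and define $\Phi_t(Y)$ as follows, using disjoint sets of values in the three cases. If $t$ is void, the value is $\bot$. If $t$ is partial, the value tells whether $Y$ is a node of $t$. If $t=t_D$, the value is the $i$-th letter of the yield of $D$ when $Y=\{ki\}$, and a blank when $Y$ is not of this form. In the last case, the leaves $ki$ are exactly the last leaves of the nests that encode productions $X\to a$, and the value there is $a$. Thus $\Phi$ is definable, and its kernel is $\sigma$. Treating complete bracketings like void ones gives a regular map with kernel $\sigma_0$.

By Lemma~\ref{lem:realize}, $\sigma$ and $\sigma_0$ are the fine spectra of finite groupoids $\A$ and $\A_0$. Counting their classes gives the displayed formula. If there is a non-partial bracketing of some size, there is one of every larger size. So $s_n(\A_0)$ differs from the number of partial bracketings in $B_n$ by an eventually constant sequence. A deterministic tree automaton for the partial bracketings gives an unambiguous context-free grammar for them, and their generating function is therefore algebraic by the Chomsky--Sch\"utzenberger theorem \cite{CS}.
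\end{proof}

\begin{corollary}
A sequence $(d_n)_{n\geq1}$ is the difference of the counting functions of two context-free languages if and only if there are $k\geq1$ and finite groupoids $\A$ and $\A'$ with $d_n=s_{kn}(\A)-s_{kn}(\A')$ for all $n$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:cf}(i), $s_{kn}(\A)=c_{kn}(L)$ for a context-free language $L$. Reading groups of $k$ letters as single letters gives an inverse homomorphic image of $L$, which is context-free and has counting function $n\mapsto c_{kn}(L)$. This proves sufficiency.

Conversely, let $d_n=c_n(L)-c_n(L')$, where we may take the two alphabets to be disjoint. Carry out the construction of Theorem~\ref{thm:cf}(ii) for $L\cup L'$. To obtain $\A$, treat the complete bracketings with yield in $L'$ as void; to obtain $\A'$, treat those with yield in $L$ as void. Both relations are closed kernels of regular maps, as before, and their numbers of classes in $B_{kn}$ differ by $d_n$.
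\end{proof}

\begin{remark}
The language in Theorem~\ref{thm:cf}(i) cannot always be chosen unambiguous. Indeed, the spectrum in Theorem~\ref{thm:trans} does not even satisfy a linear recurrence with polynomial coefficients, since the generating function of an integer sequence with such a recurrence can be singular only at algebraic points. Some correction is also unavoidable in Theorem~\ref{thm:cf}(ii), because spectra are bounded by the Catalan numbers. We have not determined which counting functions are spectra without any correction, nor how small the groupoid in Theorem~\ref{thm:main}(iii) can be made.
\end{remark}

\end{document}
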